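\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={5.8in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\Lp}{\mathbf{\Pi}}

\title{Fractional stochastic Navier-Stokes equations in dimension $d\ge3$:
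A short proof of well-posedness and (non-)triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Jin and
Perkowski on the Navier-Stokes equation with dissipation $(-\Delta)^\theta$ and
thermal noise. The first is the existence and uniqueness of energy solutions on
the torus for $\theta>\frac d2$. The second is the large-scale triviality
($\theta<1$) and non-triviality ($\theta=1$) of the truncated equation on
$\RR^d$. Our starting point is that the energy estimate, read by duality, is a
Sobolev bound for the time integral of the density of the solution. Uniqueness
then follows by testing the forward equation against its own solution, and no
domain, resolvent or semigroup has to be constructed for the singular generator.
A single Cauchy-Schwarz inequality for the nonlinearity serves both theorems.
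\end{abstract}

\section{Introduction}

An incompressible fluid with fractional dissipation and thermal noise is
described by
\begin{equation}\label{eq:SNS}
 \partial_tu=-Au-\lambda\Lp\operatorname{div}(u\otimes u)+\sqrt2A^{\frac12}\Lp\xi,
 \qquad A=(-\Delta)^\theta,
\end{equation}
where $\theta>0$, $\lambda\in\RR$, $\Lp$ is the Leray projection and $\xi$ is a
vector-valued space-time white noise. We always assume $d\ge3$. The
divergence-free white noise $\mu$ is formally invariant for \eqref{eq:SNS}. Jin
and Perkowski \cite{JP24} used this to prove two theorems, and the purpose of
this note is to simplify the proofs of both. The first concerns energy
solutions, a notion that goes back to \cite{GJ14,GJ13}.

\begin{theorem}[{\cite[Theorem 1.1]{JP24}}]\label{thm:1}
Let $\theta>\frac d2$ and $M>0$, and let $\nu$ be a probability measure with
$\frac{d\nu}{d\mu}\in L^2(\mu)$. Then \eqref{eq:SNS} on
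$\TT^d_M=(\RR/M\ZZ)^d$ has an energy solution with initial distribution $\nu$,
and this solution is unique in law.
\end{theorem}

Section~\ref{sec:energy} contains the definition and the proof. For
$\theta\le1$ one studies a truncated equation on $\RR^d$. If $P_N$ denotes the
projection onto the frequencies $|k|\le N$, it reads
\begin{equation}\label{eq:micro}
 \partial_tu=-Au-\lambda P_1\Lp\operatorname{div}(P_1u\otimes P_1u)
 +\sqrt2A^{\frac12}\Lp\xi .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{JP24}}]\label{thm:2}
Let $\theta\le1$ and $\lambda\ne0$, let $u$ be a stationary solution of
\eqref{eq:micro} with marginal $\mu$, and set
$u^N(t,x)=N^{\frac d2}u(N^{2\theta}t,Nx)$. Then every sequence $N\to\infty$ has
a subsequence along which $u^N$ converges weakly in $C(\RR_+,\fS'(\RR^d))$. If
$\theta<1$, the only limit point is the stationary solution of
\begin{equation}\label{eq:linear}
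 \partial_tu^\infty=-Au^\infty+\sqrt2A^{\frac12}\Lp\xi .
\end{equation}
If $\theta=1$, no limit point solves \eqref{eq:linear}.
\end{theorem}

This is proved in Section~\ref{sec:large}.

We now compare the argument with earlier ones. In \cite{JP24} the generator is
computed on Fock space, and a family of weighted bounds and a commutator
estimate are derived. Uniqueness is then taken from the theory of \cite{GP23},
which builds on \cite{GP20}. The most economical treatment we know is that of
Gr\"afner, Perkowski and Popat \cite{GPP24}; see also \cite{Gra25}. It replaces
the Fourier computations by Gaussian integration by parts. It still constructs
the resolvent and the semigroup of the singular generator, and then shows that
energy solutions are in duality with that semigroup.

These constructions can be omitted. Let $r(t)$ be the time integral of the
difference of the densities of two energy solutions. The energy estimate says
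that $r(t)$ has finite Dirichlet energy, and the martingale property says that
$r$ solves the forward equation. We test this equation against the first $n$
chaos components of $r$. By antisymmetry the nonlinearity leaves only one term,
which couples the components $n$ and $n+1$, and a summation over $n$ gives
$r=0$. This is the whole uniqueness proof (Proposition~\ref{prop:unique}).

For Theorem~\ref{thm:2}, a second summation of the same kind lets us work
directly with any stationary solution on $\RR^d$. We therefore need neither
periodic approximations nor the theory of \cite{GP23}. For $\theta=1$ we follow
\cite{CES21,JP24} in testing a resolvent equation against the second chaos. We
apply the resolvent to a linear observable, however, and not to the
nonlinearity. This avoids the variational formula, and it shows directly that
the covariance of any limit differs from that of \eqref{eq:linear}. On the
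torus, Kotitsas, Romito, Yang and Zhu \cite{KRYZ25} go further and identify the
limit, by a much longer argument based on \cite{CGT23}.

Several ingredients are borrowed, although we prove them here. The identity
\eqref{eq:ibp} is from \cite{GPP24}. The bound \eqref{eq:sector} is a graded
sector condition in the sense of \cite{SVY00}, and versions of it appear in
\cite{CGT23,GPP24,KRYZ25}. Cutting off at chaos $n$ and summing over $n$ is the
device behind Carleman's criterion for Jacobi matrices. It was used for graded
generators by Horv\'ath, T\'oth and Vet\H{o} \cite{HTV12}. Gr\"afner and
Perkowski also exploit antisymmetry by testing an equation against a
regularization of its solution, in their case the resolvent equation
\cite{GP23,GP24}. Lemma~\ref{lem:ito} is the It\^o trick of \cite{GJ13}, and the
existence proof is the usual Galerkin argument of \cite{GJ13,GP20}.

\section{Notation and preliminaries}

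\subsection{Fourier analysis}

The underlying space is $\TT^d_M$ or $\RR^d$. Let $\HH$ be the space of real
divergence-free $L^2$ vector fields, with mean zero in the periodic case. Let
$\Lp$ be the orthogonal projection onto $\HH$, with symbol
$\hat\Lp(k)=I-k\otimes k/|k|^2$. We write $\fS$ for the smooth periodic,
respectively Schwartz, vector fields, and $\fS_f=\fS\cap\HH$.

The Fourier transform is $\hat h(k)=\int h(x)e^{-2\pi\iota k\cdot x}dx$, so $A$
has symbol $a(k)=(2\pi|k|)^{2\theta}$. On the torus, $\int dk$ stands for
$M^{-d}$ times the sum over $k\in(M^{-1}\ZZ)^d\setminus\{0\}$.

\subsection{Gaussian analysis}

See \cite[Chapter 1]{Nua06} for background. Let $\mu$ be the centered Gaussian
measure on $\fS'$ with covariance $\langle\Lp\varphi,\Lp\psi\rangle$. Then
$u(h)\in L^2(\mu)$ is defined for all $h\in\HH$. We write $\EE$ for the integral
against $\mu$ and $\bE$ for expectations of processes. For $F\in L^2(\mu)$, let
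$F_n$ be its component in the $n$-th Wiener chaos, let
$F_{\le n}=F_0+\dots+F_n$, and define $\fN$ by $\fN F_n=nF_n$.

The space $\fC$ of cylinder functions consists of all
$F=f(u(\varphi_1),\dots,u(\varphi_m))$, where $\varphi_i\in\fS_f$ and $f$ is
smooth with derivatives of polynomial growth. If $f$ is a polynomial we write
$F\in\fP$. We may take the $\varphi_i$ orthonormal, and each $F_n$ is a
polynomial in the same variables. The Malliavin derivative is
$DF=\sum_i\partial_if\,\varphi_i$. If $X$ is Hilbert space valued and lies in
the $n$-th chaos, then
\begin{equation}\label{eq:number}
 \EE\|DX\|^2=n\,\EE\|X\|^2 .
\end{equation}
Nelson's hypercontractivity theorem states that
\begin{equation}\label{eq:hyper}
 \|X\|_{L^q(\mu)}\le\|c_q^{\fN}X\|_{L^2(\mu)},\qquad c_q=\sqrt{q-1},\quad q\ge2 .
\end{equation}
By Mehler's formula it also holds for Hilbert space valued $X$.

The generator of \eqref{eq:linear} is the self-adjoint operator $\fL_\theta$
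with Dirichlet form $\fE(F)=\EE\|A^{\frac12}DF\|^2$. On $\fC$ it is given by
\[
 \fL_\theta F=-\sum_i\partial_if\,u(A\varphi_i)
 +\sum_{i,j}\partial_{ij}f\,\langle A\varphi_i,\varphi_j\rangle .
\]
Its semigroup acts on the $n$-th chaos as $(e^{-tA})^{\otimes n}$. It preserves
the dense set of polynomials built from test functions whose Fourier support is
compact and avoids $0$. Hence $\fP$ is a core for $\fL_\theta$. Let $\fH^\pm$ be
the Hilbert spaces with norms
\[
 \|F\|_\pm=\|(1-\fL_\theta)^{\pm\frac12}F\| ,
\]
which are called $\fH_0^{\pm1/2}$ in \cite{JP24}. In both of them $\fP$ is dense
and different chaoses are orthogonal. They are dual to each other: for
$r\in L^2(\mu)$,
\begin{equation}\label{eq:dual}
 |\langle r,F\rangle|\le C\|F\|_-\ \text{ for all $F$ in a dense subspace of }L^2(\mu)
 \quad\Longrightarrow\quad\|r\|_+\le C .
\end{equation}
For $F\in\fC$ all $DF_n$ take values in one finite-dimensional subspace of
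$\fS_f$, and therefore
$\|\fN^{\frac12}F\|_+\lesssim_F\|\fN F\|<\infty$.

\section{The generator of the truncated equation}

We treat two settings at once:
\begin{itemize}
\item[(T)] the space is $\TT^d_M$, $\theta>\frac d2$, and $\lambda_N=\lambda$;
\item[(R)] the space is $\RR^d$, $\theta\le1$, and
$\lambda_N=\lambda N^{2\theta-1-\frac d2}$.
\end{itemize}
The value $\lambda=0$ is allowed. For $N<\infty$ we consider
\begin{equation}\label{eq:trunc}
 \partial_tu=-Au-\lambda_NP_N\Lp\operatorname{div}(P_Nu\otimes P_Nu)
 +\sqrt2A^{\frac12}\Lp\xi .
\end{equation}
Its nonlinearity corresponds to the trilinear form on $\HH$
\[
 b_N(h_1,h_2\otimes h_3)=\lambda_N\int P_Nh_2\cdot\big((P_Nh_3\cdot\nabla)P_Nh_1\big)dx .
\]
Since $\operatorname{div}h_3=0$, this form is antisymmetric in $(h_1,h_2)$. Let
$m_N(p,q)$ be the indicator function of $\{|p|,|q|,|p+q|\le N\}$. In Fourier
variables, and for general $\Psi\in\HH\otimes\HH$, the form reads
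\begin{equation}\label{eq:b}
 b_N(h,\Psi)=\lambda_N\iint m_N(p,k-p)\sum_{i,j}
 \overline{2\pi\iota k_j\hat h_i(k)}\,\hat\Psi_{ij}(p,k-p)\,dp\,dk .
\end{equation}
The Cauchy-Schwarz inequality with weight $a(p)$ gives
\begin{equation}\label{eq:CS}
 |b_N(h,\Psi)|^2\le\Big(\int w_N(k)a(k)|\hat h(k)|^2dk\Big)\,
 \|(A^{\frac12}P_N\otimes1)\Psi\|^2,
\end{equation}
where
\begin{equation}\label{eq:w}
 w_N(k):=\lambda_N^2(2\pi|k|)^{2-2\theta}\int\frac{m_N(p,k-p)^2}{a(p)}dp
 \lesssim
 \begin{cases}
  |k|^{2-2\theta}&\text{in (T)},\\
  (|k|/N)^{2-2\theta}\mathbf 1_{|k|\le N}&\text{in (R)}.
 \end{cases}
\end{equation}
Indeed, $\int a(p)^{-1}dp<\infty$ in (T) because $2\theta>d$, and
$\int_{|p|\le N}a(p)^{-1}dp\lesssim N^{d-2\theta}$ in (R) because $2\theta<d$.
In both settings,
\[
 K^2:=\sup_{N,k}w_N(k)<\infty .
\]

For $\varphi\in\fS_f$, let $Q_N(\varphi)$ be the double Wiener integral of the
kernel that represents the bounded functional $b_N(\varphi,\cdot)$.
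Equivalently,
\begin{equation}\label{eq:Q}
 \EE[Q_N(\varphi)G]=\EE[b_N(\varphi,D^2G)],\qquad G\in\fC .
\end{equation}
This is the nonlinearity of \eqref{eq:trunc} tested against $\varphi$, namely
$\lambda_N\int P_Nu\otimes P_Nu:\nabla P_N\varphi\,dx$. (On $\RR^d$ the integral
is the $L^2(\mu)$ limit of the integrals over large balls.) There is no Wick
correction, because $\EE[P_Nu(x)\otimes P_Nu(x)]$ is a multiple of the identity
and $\operatorname{div}\varphi=0$. The generator of \eqref{eq:trunc} on $\fC$ is
thus
\[
 \fL^N=\fL_\theta+\fG^N,\qquad \fG^NF=\sum_i\partial_if\,Q_N(\varphi_i).
\]

\begin{lem}\label{lem:sector}
Let $F,G\in\fC$. Then $\langle\fG^NF,G\rangle=-\langle F,\fG^NG\rangle$, and
$\fG^NF_n$ has components only in the chaoses $n-1$ and $n+1$. Moreover,
\begin{gather}
 |\langle\fG^NF_n,G_{n+1}\rangle|\le K\sqrt n\,\|F_n\|_+
 \min\Big\{\|G_{n+1}\|_+,\ \sqrt{(n+1)a(N)}\,\|G_{n+1}\|\Big\},\label{eq:sector}\\
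 \|\fG^NF\|_-\le2K\|\fN^{\frac12}F\|_+ .\label{eq:Gbound}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:Q} and the antisymmetry of $b_N$,
\[
 \EE[\fG^NF]=\sum_{i,j,l}\EE[\partial_{ijl}f]\,
 b_N(\varphi_i,\varphi_j\otimes\varphi_l)=0 .
\]
Applying this to $FG$ and using the Leibniz rule, we see that $\fG^N$ is
antisymmetric.

Suppose that $F=F_n$. Then $\partial_if$ lies in chaos $n-1$, so $\fG^NF$ has
components in the chaoses $n+1$, $n-1$ and $n-3$ only. In particular $\fG^N$
raises the degree by at most one. By antisymmetry it also lowers the degree by
at most one, so the last component vanishes.

Now apply \eqref{eq:Q} to $\partial_if\,G_{n+1}$. The terms in which a
derivative falls on $\partial_if$ have mean zero, because their two factors lie
in different chaoses. Hence
\begin{equation}\label{eq:ibp}
 \langle\fG^NF_n,G_{n+1}\rangle=\EE[b_N(DF_n,D^2G_{n+1})].
\end{equation}
By \eqref{eq:CS} and \eqref{eq:number}, the square of this expression is at most
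\[
 K^2\,\fE(F_n)\cdot n\,\EE\|A^{\frac12}P_NDG_{n+1}\|^2 .
\]
The last expectation is bounded by $\fE(G_{n+1})$, and also by
$a(N)(n+1)\|G_{n+1}\|^2$. This proves \eqref{eq:sector}. Finally, for $F\in\fC$
and $G\in\fP$ we have
\[
 \langle\fG^NF,G\rangle=-\sum_n\langle F_n,\fG^NG\rangle
 =\sum_{n\ge1}\big(\langle\fG^NF_n,G_{n+1}\rangle-\langle\fG^NG_{n-1},F_n\rangle\big),
\]
so \eqref{eq:Gbound} follows from \eqref{eq:sector} and the Cauchy-Schwarz
inequality.
\end{proof}

By continuity, $\fL^N$ and the lemma extend to the elements of $\fH^+$ with a
finite chaos expansion. Let $r\in L^2(\mu)$ be such that every $r_n$ belongs to
$\fH^+$. Since $\langle r_{\le n},\fG^Nr_{\le n}\rangle=0$, we obtain the
identity on which this note rests:
\begin{equation}\label{eq:flux}
 \langle r,\fL^Nr_{\le n}\rangle=-\fE(r_{\le n})+\langle r_{n+1},\fG^Nr_n\rangle .
\end{equation}

\begin{definition}\label{def:stat}
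An adapted process $u$ with paths in $C(\RR_+,\fS')$ is a \emph{stationary
solution} of \eqref{eq:trunc} if $u_t\sim\mu$ for all $t$ and if, for all
$\varphi\in\fS_f$,
\[
 u_t(\varphi)-u_0(\varphi)+\int_0^t\big(u_s(A\varphi)-Q_N(\varphi)(u_s)\big)ds
\]
is a continuous martingale with quadratic variation $2t\|A^{\frac12}\varphi\|^2$.
\end{definition}

We assume neither the Markov property nor an energy estimate, so the stationary
solutions of \cite{JP24} are covered. By It\^o's formula, for $F\in\fC$ the
process
\begin{equation}\label{eq:dynkin}
 M^F_t=F(u_t)-F(u_0)-\int_0^t\fL^NF(u_s)ds
\end{equation}
is a continuous martingale with
\begin{equation}\label{eq:qv}
 \langle M^F\rangle_t=2\int_0^t\|A^{\frac12}DF(u_s)\|^2ds .
\end{equation}

\begin{prop}\label{prop:markov}
For $N<\infty$, the closure of $(\fL^N,\fP)$ generates a contraction semigroup
$(\fT^N_t)$ on $L^2(\mu)$. Every stationary solution of \eqref{eq:trunc} is a
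Markov process with this semigroup. In particular, its law is unique.
\end{prop}

\begin{proof}
By the Lumer-Phillips theorem, the closure of a densely defined operator $L$
with $\langle LF,F\rangle\le0$ generates a contraction semigroup if $1-L$ has
dense range. So let $r\in L^2(\mu)$ be orthogonal to $(1-\fL^N)\fP$.

We first check by induction that $r_n\in\fH^+$, which is clear for $n=0$. For
$F\in\fP$ in the $n$-th chaos, Lemma~\ref{lem:sector} gives
\[
 |\langle r_n,(1-\fL_\theta)F\rangle|=|\langle r_{n-1}+r_{n+1},\fG^NF\rangle|
 \lesssim_{n,N}\big(\|r_{n-1}\|_++\|r_{n+1}\|\big)\|F\|_+ .
\]
Since $\|F\|_+=\|(1-\fL_\theta)F\|_-$, we get $r_n\in\fH^+$ from
\eqref{eq:dual}.

We may therefore test against $r_{\le n}$. With $\sigma_n=\|r_{\le n}\|_+^2$,
we obtain from \eqref{eq:flux} and \eqref{eq:sector}
\[
 \sigma_n=\langle r_{n+1},\fG^Nr_n\rangle
 \le C_N(n+1)\sqrt{\sigma_n-\sigma_{n-1}}\,\|r_{n+1}\| .
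\]
If $r\neq0$, then for all large $n$ we can divide by $(n+1)\sigma_n$ and find
\[
 \frac1{n+1}\le C_N\Big(\frac1{\sigma_{n-1}}-\frac1{\sigma_n}+\|r_{n+1}\|^2\Big).
\]
The right hand side is summable and the left hand side is not. Hence $r=0$.

Now let $u$ be a stationary solution in a filtration $(\fF_t)$, and let $Z$ be
bounded and $\fF_s$-measurable. The functionals $\ell_t(F)=\bE[ZF(u_t)]$,
$t\ge s$, are uniformly bounded on $L^2(\mu)$. By \eqref{eq:dynkin} they satisfy
$\ell_t(F)=\ell_s(F)+\int_s^t\ell_\tau(\fL^NF)d\tau$ on $\fP$, and hence on the
domain of the closure. For $F$ in this domain,
$\tau\mapsto\ell_\tau(\fT^N_{t-\tau}F)$ thus has derivative zero. This means
that $\bE[F(u_t)|\fF_s]=\fT^N_{t-s}F(u_s)$.
\end{proof}

We keep the notation $\fL^N$ for the closure. By antisymmetry, its adjoint
extends $(\fL_\theta-\fG^N,\fP)$.

\begin{lem}[It\^o trick]\label{lem:ito}
Let $u$ be a stationary solution of \eqref{eq:trunc}, let $q\ge2$, and let
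$F\in L^2([0,T],L^2(\mu))$. Then, with a constant that depends only on $q$,
\begin{equation}\label{eq:ito}
 \bE\Big[\sup_{t\le T}\Big|\int_0^tF(s,u_s)ds\Big|^q\Big]^{\frac2q}
 \le C_q(1+T)\int_0^T\|c_q^{\fN}F(s)\|_-^2ds .
\end{equation}
\end{lem}

\begin{proof}
The reversed process $(u_{T-t})_{t\le T}$ is Markov with semigroup
$(\fT^N_t)^*$. So for $\Phi\in\fP$ it has a martingale $\hat M^\Phi$ as in
\eqref{eq:dynkin}, with $\fL_\theta-\fG^N$ in place of $\fL^N$. The same is true
for $\Phi^2$, and $\fG^N$ obeys the Leibniz rule, so the quadratic variation of
$\hat M^\Phi$ is given by \eqref{eq:qv} along the reversed path. Adding the two
decompositions gives
\[
 -2\int_s^t\fL_\theta\Phi(u_\tau)d\tau
 =M^\Phi_t-M^\Phi_s+\hat M^\Phi_{T-s}-\hat M^\Phi_{T-t}.
\]
Suppose first that $F=(1-\fL_\theta)\Phi$, where $\Phi$ is a step function of
time with values in $\fP$. We sum the last identity over the steps. By the
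inequalities of Burkholder-Davis-Gundy and Minkowski, the left hand side of
\eqref{eq:ito} is at most
\[
 C_q\int_0^T\Big(T\|\Phi(s)\|_{L^q(\mu)}^2+\|A^{\frac12}D\Phi(s)\|_{L^q(\mu)}^2\Big)ds .
\]
By \eqref{eq:hyper}, the integrand is bounded by
$(1+T)\|c_q^\fN\Phi(s)\|_+^2=(1+T)\|c_q^\fN F(s)\|_-^2$.

For general $F$, the truncation $F_{\le n}$ is an $L^2$ limit of such step
functions of degree at most $n$, because $\fP$ is a core for $\fL_\theta$. Since
$u_s\sim\mu$, Fatou's lemma gives \eqref{eq:ito} for $F_{\le n}$, and then for
$F$.
\end{proof}

For any process that satisfies \eqref{eq:ito}, the map
$F\mapsto\int_0^\cdot F(u_s)ds$ extends continuously to $\fH^-$. We use the same
notation for the extension.

\begin{lem}\label{lem:limit}
Let $u^N$ be stationary solutions of \eqref{eq:trunc} along a sequence
$N\to\infty$. Then a subsequence converges weakly in $C(\RR_+,\fS')$. Every
limit point $u$ has marginals $\mu$ and satisfies \eqref{eq:ito}. If $F\in\fC$
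and $\fL^NF\to V$ in $\fH^-$, then
$F(u_t)-F(u_0)-\int_0^tV(u_s)ds$ is a continuous square-integrable martingale
with quadratic variation \eqref{eq:qv}.
\end{lem}

\begin{proof}
We apply \eqref{eq:dynkin} to $F=u(\varphi)$ with $\varphi\in\fS_f$, and we
bound the drift by \eqref{eq:ito} and \eqref{eq:Gbound}. This gives, uniformly
in $N$,
\[
 \bE|u^N_t(\varphi)-u^N_s(\varphi)|^4\lesssim|t-s|^2\,\|(1+A)^{\frac12}\varphi\|^4,
 \qquad|t-s|\le1 .
\]
The bound extends to all $\varphi\in\fS$ by approximating $\Lp\varphi$, since
$u(\varphi)=u(\Lp\varphi)$ holds $\mu$-almost surely. By Kolmogorov's criterion
each sequence $u^N(\varphi)$ is tight in $C(\RR_+,\RR)$. Mitoma's theorem
\cite{Mit83} says that this implies tightness in $C(\RR_+,\fS')$ and the
existence of a convergent subsequence. Its limit $u$ has marginals $\mu$.

For $G\in L^2([0,T],L^2(\mu))$, the process $\int_0^\cdot G(s,u^N_s)ds$
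converges in law to $\int_0^\cdot G(s,u_s)ds$, jointly with $u^N$. This is clear
for step functions whose values are bounded cylinder functions. These are dense,
and the approximation error is uniform in $N$ because all marginals equal $\mu$.
In particular $u$ inherits \eqref{eq:ito}.

Suppose that $\fL^NF\to V$. By \eqref{eq:ito}, replacing $\fL^NF$ or $V$ by
$\fL^{N'}F$ in the time integrals causes an error that tends to zero as
$N,N'\to\infty$. So the martingales \eqref{eq:dynkin} converge in law to the
stated process, jointly with $u^N$ and with their quadratic variations. They are
bounded in $L^4$ by \eqref{eq:qv}. Hence the martingale property of $M^F$ and of
$(M^F)^2-\langle M^F\rangle$ passes to the limit.
\end{proof}

\section{Energy solutions for \texorpdfstring{$\theta>\frac d2$}{theta > d/2}:
existence and uniqueness}\label{sec:energy}

We now work in the setting (T), where $\fL^N$ maps $\fC$ to itself. The proof of
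\eqref{eq:Gbound} applies equally to $\fG^N-\fG^{N'}$, with $K^2$ replaced by
\[
 \sup_k\lambda^2(2\pi|k|)^{2-2\theta}\int\frac{|m_N-m_{N'}|^2(p,k-p)}{a(p)}dp .
\]
This tends to zero as $N,N'\to\infty$. Indeed, the integral is uniformly bounded
and tends to zero for each $k$, while the prefactor vanishes as $|k|\to\infty$.
So for $F\in\fC$ the limits
\[
 \fG F=\lim_{N\to\infty}\fG^NF,\qquad\fL F=\fL_\theta F+\fG F
\]
exist in $\fH^-$. By the same argument, smooth cutoffs $\chi(k/N)$ with
$\chi(0)=1$, as in \cite{JP24}, lead to the same operator. Antisymmetry, the
first bound in \eqref{eq:sector}, the bound \eqref{eq:Gbound} and the identity
\eqref{eq:flux} carry over to $\fG$ and $\fL$.

\begin{definition}[{\cite[Section 4]{JP24}}]\label{def:energy}
A divergence-free and mean-free process $u$ with paths in $C(\RR_+,\fS')$ is an
\emph{energy solution} of \eqref{eq:SNS} if the following holds for all $T>0$.
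\begin{itemize}
\item[(i)] Incompressibility: $\sup_{t\le T}\bE|F(u_t)|\le C(T)\|F\|$ for all
$F\in\fC$.
\item[(ii)] Energy estimate: for every $p\ge1$ there is $c_{2p}>0$, with
$c_2=1$, such that all time-dependent cylinder functions $F$ satisfy
\[
 \bE\Big[\sup_{t\le T}\Big|\int_0^tF(s,u_s)ds\Big|^p\Big]
 \lesssim T^{\frac p2}\sup_{s\le T}\|c_{2p}^\fN F(s)\|_-^p .
\]
\item[(iii)] For all $F\in\fC$, the process
$F(u_t)-F(u_0)-\lim_N\int_0^t\fL^NF(u_s)ds$ is a continuous martingale with
quadratic variation \eqref{eq:qv}.
\end{itemize}
\end{definition}

The limit in (iii) exists in $L^1$ by (ii). The constant in (ii) is understood
to be locally bounded in $T$; the example $F=1$ shows that it cannot be uniform.

\begin{prop}\label{prop:unique}
Two energy solutions $u$ and $\tilde u$ with the same initial distribution have
the same law.
\end{prop}

\begin{proof}
As usual for martingale problems (compare \cite[Theorem 4.4.2]{EK86}), we use
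induction on the number of times. Let $0=t_0\le\dots\le t_m=s$, and suppose that
$(u_{t_0},\dots,u_{t_m})$ and $(\tilde u_{t_0},\dots,\tilde u_{t_m})$ have the
same law. Let $Z$ and $\tilde Z$ be the values of one bounded measurable
function at these two vectors. By (i), there are $\rho(t)\in L^2(\mu)$, locally
bounded in $t\ge s$, such that
\[
 \langle\rho(t),F\rangle=\bE[ZF(u_t)]-\bE[\tilde ZF(\tilde u_t)],\qquad F\in\fC .
\]
We know that $\rho(s)=0$, and we have to show that $\rho(t)=0$ for all $t\ge s$.

Set $r(t)=\int_s^t\rho(\tau)d\tau$ and fix $T>s$. By (ii) with $p=1$ we have
$|\langle r(t),F\rangle|\lesssim_T\|F\|_-$ for $t\le T$. So \eqref{eq:dual}
gives
\begin{equation}\label{eq:rbound}
 \sup_{s\le t\le T}\|r(t)\|_+<\infty .
\end{equation}
By (iii) and $\rho(s)=0$, we have the forward equation
\begin{equation}\label{eq:forward}
 \langle\rho(t),F\rangle=\lim_{N\to\infty}\langle r(t),\fL^NF\rangle
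 =\langle r(t),\fL F\rangle,\qquad F\in\fP .
\end{equation}
By \eqref{eq:Gbound} and \eqref{eq:rbound}, it extends to all $F\in\fH^+$ with a
finite chaos expansion. We choose $F=r_{\le n}(t)$ and use \eqref{eq:flux} and
\eqref{eq:sector}:
\begin{align*}
 \|r_{\le n}(T)\|^2=2\int_s^T\langle\rho(t),r_{\le n}(t)\rangle dt
 &\le2\int_s^T\langle r_{n+1}(t),\fG r_n(t)\rangle dt\\
 &\le K\sqrt n\int_s^T\big(\|r_n(t)\|_+^2+\|r_{n+1}(t)\|_+^2\big)dt .
\end{align*}
Dividing by $\sqrt n$ and summing, we obtain
\[
 \sum_{n\ge1}\frac{\|r_{\le n}(T)\|^2}{\sqrt n}\le2K\int_s^T\|r(t)\|_+^2dt<\infty .
\]
The numerators increase to $\|r(T)\|^2$, so $r(T)=0$. Since $T$ was arbitrary,
\eqref{eq:forward} gives $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Only existence is left. We first construct a stationary solution of
\eqref{eq:trunc}. For the modes $|k|>N$ we take a stationary Ornstein-Uhlenbeck
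process, independent of the other modes. The part $v=P_Nu$ solves a
finite-dimensional equation with polynomial drift and additive noise, which does
not explode because $b_N(v,v\otimes v)=0$. By Echeverr\'{\i}a's theorem
(\cite{Ech82}, \cite[Theorem 4.9.17]{EK86}), a probability measure is invariant
for such a diffusion with generator $L$ if $Lf$ has mean zero for all
$f\in C_c^\infty$. The law of $P_Nu$ under $\mu$ has this property, since
$\EE[\fL^NF]=0$ by Lemma~\ref{lem:sector}.

Let $u$ be a limit point of these solutions, with law $\mathbf P$, as in
Lemma~\ref{lem:limit}. Let $\eta=\frac{d\nu}{d\mu}$. Under $\eta(u_0)\mathbf P$
we have $u_0\sim\nu$. By the Cauchy-Schwarz inequality, (i) follows from
$u_t\sim\mu$ under $\mathbf P$, and (ii) follows from \eqref{eq:ito} with
$q=2p$. Property (iii) holds under $\mathbf P$ by Lemma~\ref{lem:limit} with
$V=\fL F$. It is preserved by the change of measure, because the density is
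square-integrable and depends only on $u_0$.
\end{proof}

\section{Triviality and non-triviality for
\texorpdfstring{$\theta\le1$}{theta <= 1}}\label{sec:large}

We now work in the setting (R), with $u$ and $u^N$ as in Theorem~\ref{thm:2}. We
have $u^N_t(\varphi)=u_{N^{2\theta}t}(\varphi^N)$, where
$\varphi^N=N^{-\frac d2}\varphi(\cdot/N)$. The map $\varphi\mapsto\varphi^N$ is
unitary on $\HH$, and it satisfies $A\varphi^N=N^{-2\theta}(A\varphi)^N$ and
$P_1\varphi^N=(P_N\varphi)^N$. A change of variables gives
$N^{2\theta}Q_1(\varphi^N)(u_{N^{2\theta}t})=Q_N(\varphi)(u^N_t)$. Hence $u^N$
is a stationary solution of \eqref{eq:trunc}.

For $\theta=1$ we show that the nonlinearity strictly lowers the Laplace
transform of the covariance.

\begin{prop}\label{prop:nontrivial}
Let $\theta=1$, $\lambda\neq0$ and $0\ne\varphi\in\fS_f$. Set $F=u(\varphi)$ and
$G=(1-\fL_\theta)F=u((1-\Delta)\varphi)$. Then every limit point $u^\infty$ of
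$(u^N)$ satisfies
\begin{equation}\label{eq:strict}
 \int_0^\infty e^{-t}\,\bE[G(u^\infty_0)G(u^\infty_t)]dt<\|F\|_+^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $R^N=(1-\fL^N)^{-1}G$. By Proposition~\ref{prop:markov}, the integral in
\eqref{eq:strict} with $u^N$ in place of $u^\infty$ equals
$\langle G,R^N\rangle$. These integrals converge along the subsequence, because
$G$ is continuous on $\fS'$ and $G(u^N_t)$ has a fixed Gaussian law. So it
suffices to bound $\|F\|_+^2-\langle G,R^N\rangle$ from below.

\medskip\noindent\textbf{Step 1.}
The identity $\|V\|_+^2=\langle V,(1-\fL^N)V\rangle$ extends from $\fP$ to the
domain of $\fL^N$. Thus $\|R^N\|_+^2=\langle G,R^N\rangle$, and expanding the
square gives
\[
 \|R^N-F\|_+^2=\|F\|_+^2-\langle G,R^N\rangle .
\]
Moreover, $(1-\fL^N)(R^N-F)=\fG^NF=Q_N(\varphi)$. For $W\in\fP$ in the second
chaos, \eqref{eq:Gbound} therefore gives
\[
 \langle Q_N(\varphi),W\rangle=\langle R^N-F,(1-\fL_\theta+\fG^N)W\rangle
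 \le(1+3K)\|R^N-F\|_+\|W\|_+ .
\]
Since $Q_N(\varphi)$ lies in the second chaos, we conclude that
\[
 \|F\|_+^2-\langle G,R^N\rangle\ge(1+3K)^{-2}\|Q_N(\varphi)\|_-^2 .
\]

\noindent\textbf{Step 2.}
Let $S(k)=\pi\iota(\hat\varphi(k)\otimes k+k\otimes\hat\varphi(k))$. By
\eqref{eq:b}, the symmetric kernel of $Q_N(\varphi)$ in $\HH\otimes\HH$ has
Fourier transform $\lambda_Nm_N(p,q)\hat\Lp(p)S(p+q)\hat\Lp(q)$. Hence
\[
 \|Q_N(\varphi)\|_-^2=2\lambda^2N^{2-d}\iint m_N(p,k-p)
 \frac{|\hat\Lp(p)S(k)\hat\Lp(k-p)|^2}{1+a(p)+a(k-p)}dp\,dk .
\]
We substitute $p=Nx$ and apply Fatou's lemma:
\[
 \liminf_{N\to\infty}\|Q_N(\varphi)\|_-^2\ge\frac{\lambda^2}{4\pi^2}
 \int\int_{|x|<1}\frac{|\hat\Lp(x)S(k)\hat\Lp(x)|^2}{|x|^2}dx\,dk .
\]
To see that this is positive, let $k\ne0$ be such that $\hat\varphi(k)\ne0$.
Then $S(k)k=\pi\iota|k|^2\hat\varphi(k)\ne0$. Since $S(k)$ is symmetric, there
is $y\in\RR^d$ with $y\cdot S(k)y\neq0$. So $\hat\Lp(x)S(k)\hat\Lp(x)\neq0$ for
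all nonzero $x\perp y$, and by continuity for all nearby $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:limit}, convergent subsequences exist and all limit points
have marginals $\mu$.

Let $\theta<1$ and $F=u(\varphi)$ with $\varphi\in\fS_f$. From \eqref{eq:Q},
\eqref{eq:CS} and \eqref{eq:w} we get
\[
 \|\fG^NF\|_-^2\le\int w_N(k)a(k)|\hat\varphi(k)|^2dk
 \lesssim N^{2\theta-2}\|\nabla\varphi\|^2\longrightarrow0 .
\]
So Lemma~\ref{lem:limit} applies with $V=\fL_\theta F$, and every limit point is
a stationary solution of \eqref{eq:linear}. Its law is unique by
Proposition~\ref{prop:markov} with $\lambda=0$.

Let $\theta=1$, and suppose that a limit point solves \eqref{eq:linear}. By
Proposition~\ref{prop:markov} with $\lambda=0$, it is Markov with semigroup
$e^{t\fL_\theta}$. The integral in \eqref{eq:strict} then equals
$\langle G,(1-\fL_\theta)^{-1}G\rangle=\|F\|_+^2$, which contradicts
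Proposition~\ref{prop:nontrivial}.
\end{proof}

\end{document}
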